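\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{On Gallai's Conjecture for Graphs of Linear Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 1960s, Gallai conjectured that the edges of every connected graph of order $n$ can be partitioned into at most $\lceil n/2\rceil$ paths. For graphs of minimum degree at least $\alpha n$, Gir\~ao, Granet, K\"uhn and Osthus obtained the bound $n/2+o(n)$. We remove the error term, and so prove Gallai's conjecture for these graphs, for every fixed $\alpha>0$ and all large $n$. In fact $\lfloor n/2\rfloor$ paths suffice unless more than half of the vertices have degree at least $n-2$.
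\end{abstract}

\section{Introduction}

How few paths are needed to partition the edge set of a graph? A family of edge-disjoint subgraphs that together contain every edge of $G$ is called a \emph{decomposition} of $G$. The basic result on decompositions into paths is due to Lov\'asz.

\begin{theorem}[Lov\'asz \cite{Lov}]\label{lovasz}
Every graph of order $n$ decomposes into at most $n/2$ paths and cycles. In particular, if all degrees are odd, then it decomposes into $n/2$ paths, and each vertex is an end of exactly one of them.
\end{theorem}

For dense regular graphs there is a second exact tool. Call a graph of order $n$ a \emph{robust $(\nu,\tau)$-expander} if, whenever $\tau n\le |X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have $\nu n$ or more neighbors in the vertex set $X$.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{KO}
For every $\alpha>0$ there is $\tau>0$ such that, for every $\nu>0$ and all large $n$, every $d$-regular robust $(\nu,\tau)$-expander of order $n$ with $d\ge\alpha n$ even decomposes into Hamilton cycles.
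\end{theorem}

Lov\'asz's work was motivated by the following conjecture.

\begin{conjecture}[Gallai; see \cite{Lov}]\label{gallai}
Every connected graph of order $n$ decomposes into at most $\lceil n/2\rceil$ paths.
\end{conjecture}

The bound is attained by complete graphs and by all graphs whose degrees are odd. Dean and Kouider \cite{DK} proved the general bound $\lfloor 2n/3\rfloor$. The conjecture holds when the vertices of even degree induce a forest \cite{Pyber} (see also \cite{Fan}), for maximum degree at most five \cite{BP}, and for planar graphs \cite{BBB}. Among dense graphs, Glock, K\"uhn and Osthus \cite{GKO} treated the almost regular quasirandom ones. To our knowledge, the best result under a minimum degree condition is the following.

\begin{theorem}[Gir\~ao, Granet, K\"uhn and Osthus \cite{GGKO}]
For all $\alpha,\delta>0$ and all large $n$, every connected graph of order $n$ and minimum degree at least $\alpha n$ decomposes into at most $n/2+\delta n$ paths.
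\end{theorem}

We remove the error term, and show that rounding up is seldom needed.

\begin{theorem}\label{main}
For every $\alpha>0$ there is $n_0$ such that the following holds for every connected graph $G$ of order $n\ge n_0$ with $\delta(G)\ge\alpha n$. If at least half of the vertices have degree at most $n-3$, then $G$ decomposes into at most $\lfloor n/2\rfloor$ paths. Otherwise it decomposes into at most $\lceil n/2\rceil$ paths.
\end{theorem}

\begin{corollary}
For every $\alpha>0$, Conjecture~\ref{gallai} holds for all sufficiently large graphs of order $n$ and minimum degree at least $\alpha n$.
\end{corollary}

An exact result meets two difficulties. The first is that a vertex of almost full degree may have to lie on every path. When there are many such vertices, we use the idea by which Chang, Cheng, Wang and Wei \cite{CCWW} proved Win's conjecture for large graphs: choose a sparse random expander, extend it to a subgraph with prescribed degrees, and finish with Theorem~\ref{KO}. Our graph may have no regular factor, so we do this on a suitable vertex subset and first cover all edges outside it. When there are few such vertices, we finish with Theorem~\ref{lovasz}. The second difficulty is that $G$ may have several loosely joined parts, none of which can spare a path. We join them by applying Theorem~\ref{lovasz} to a small auxiliary graph.

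Several other ingredients are borrowed. Tying short paths together through a reservoir follows \cite{GGKO}. Covering down to a subset comes from iterative absorption \cite{BKLO}, and the cyclic partition in Lemma~\ref{cover} from Alon's work on linear arboricity \cite{AS}. Virtual edges are used as in \cite{CKLOT}, path ends are recorded by an extra vertex as in \cite{GKO}, and Lemma~\ref{partition} is a simple relative of the partition theorem of \cite{KLOS}.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite and simple. We put $e_H(X,Y)=\sum_{x\in X}|N_H(x)\cap Y|$. A \emph{virtual edge} is an auxiliary edge, regarded as distinct from every other edge with the same ends. Constants in a hierarchy $a\ll b$ are chosen from right to left, and $O(\cdot)$ hides only absolute constants. We treat $\kappa m$ and $\gamma m$ as integers.

Let $H$ have $N$ vertices. We call $H$ \emph{$c$-connected} if for any two vertices there is an integer $1\le j\le 1/c$ such that they are joined by at least $cN^j$ paths with exactly $j$ inner vertices. This implies $\delta(H)\ge cN$. A $c$-connected graph $H$ is \emph{$(c,\xi)$-rich} if some graph $\Gamma$ on $V(H)$ satisfies
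\[
\delta(\Gamma)\ge(1/2+c)N\quad\text{and}\quad e_H(X,Y)\ge c\,e_\Gamma(X,Y)-\xi N^2\ \text{ for all }X,Y.
\]
To \emph{link} a set of disjoint vertex pairs is to join them by vertex-disjoint paths.

\subsection{Useful tools}

Besides K\"onig's edge-coloring theorem and Chernoff's bound, we use three known results.

\begin{lemma}[P\'osa \cite{Posa}]\label{posa}
If $H$ has $N\ge3$ vertices and $\delta(H)\ge(N+s)/2$, then every matching of $s$ edges in $H$ lies on a Hamilton cycle.
\end{lemma}

\begin{lemma}[K\"uhn, Osthus and Treglown \cite{KOT}; see \cite{KLOS}]\label{ham}
Let $1/N\ll\nu\ll\tau\ll c$. Any two vertices of a robust $(\nu,\tau)$-expander of order $N$ and minimum degree at least $cN$ are joined by a Hamilton path.
\end{lemma}

\begin{lemma}[McDiarmid \cite{McD}]\label{mcd}
If $X$ is a function of $N$ independent variables, and changing one of them changes $X$ by at most $L$, then $\mathbb P(|X-\mathbb EX|\ge s)\le2\exp(-2s^2/(NL^2))$.
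\end{lemma}

Our two notions survive deletion and sampling.

\begin{proposition}\label{stable}
Let $1/N\ll\xi\ll c$ and $1/N\ll p,1/t$, and let $H$ be $c$-connected of order $N$.

\textnormal{(i)} Deleting at most $\xi N$ vertices and the edges of a graph of maximum degree at most $\xi N$ leaves a $(c/2)$-connected graph. It is $(c/2,3\xi)$-rich if $H$ is $(c,\xi)$-rich.

\textnormal{(ii)} Partition $V(H)$ into blocks of size at most $t$, and put each block into $Y$ independently with probability $p$. With probability at least $1-e^{-N^{1/4}}$, any two vertices of $H$ are joined, for some $1\le j\le1/c$, by at least $0.9c(pN)^j$ paths with $j$ inner vertices, all in $Y$. With the same probability, any given set $A\subseteq V(H)$ satisfies $|A\cap Y|=p|A|\pm N^{2/3}$.
\end{proposition}

\begin{proof}
In (i), at most $(2j+1)\xi N^j$ of the paths between two given vertices are destroyed, and $e_H(X,Y)$ drops by at most $\xi N^2$. In (ii), each path survives with probability at least $p^j$, and a block meets the interior of at most $tjN^{j-1}$ paths. Apply Lemma~\ref{mcd}.
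\end{proof}

\begin{lemma}\label{link}
Let $1/N\ll\xi\ll\nu\ll\tau\ll c$. Let $H$ be $c$-connected of order $N$, and take at least one and at most $\xi N$ disjoint vertex pairs.

\textnormal{(i)} They can be linked so as to cover all vertices of degree at least $(1-\tau)N$.

\textnormal{(ii)} If $H$ is $(c,\xi)$-rich, then it is a robust $(\nu,\tau)$-expander, and the pairs can be linked so as to cover $V(H)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{stable}(i), we can greedily make up to $2\sqrt\tau N$ connections, each through at most $1/c$ new vertices.

(i) Let $A$ be the set of vertices to be covered that lie in no pair. If $|A|\le\sqrt\tau N$, route the first path through all of $A$, and join the other pairs greedily. Otherwise join the two vertices of the first pair to vertices $a,a'\in A$, and join the other pairs greedily. The unused vertices of $A$, together with $a,a'$, induce a graph whose minimum degree is at least two thirds of its order. By Lemma~\ref{posa}, applied after adding $aa'$, it has a Hamilton path from $a$ to $a'$.

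(ii) Suppose that $X$ violates expansion, and let $Y$ be the set of vertices with fewer than $\nu N$ neighbors in $X$. Then $|X|+|Y|>(1-\nu)N$ and $|X|,|Y|\ge\tau N/2$. Each vertex of the smaller set has at least $cN/2$ $\Gamma$-neighbors in the larger one. Hence $e_H(X,Y)\ge(c^2\tau/4-\xi)N^2>\nu N^2$, a contradiction. Now join all pairs but one greedily. The rest of $H$ is still rich by Proposition~\ref{stable}(i), so Lemma~\ref{ham} gives the last path.
\end{proof}

\section{Proof of the main theorem}

\subsection{Covering all edges outside a given set}

The next lemma moves the decomposition problem into a subset $S$.

\begin{lemma}\label{cover}
Let $1/m\ll\eps\ll\beta\ll\kappa\ll c$ and $m/3\le k\le m$. Let $S\subseteq V$ with $|S|\ge cm$ and $|V|\le2m$. Let $H_0,B,R$ be edge-disjoint graphs and $F_1,\dots,F_k$ nonempty matchings of virtual edges, all on $V$, such that:
\begin{itemize}
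\item[\rm(a)] each $F_i$ has at most $\eps m$ edges, and the number $f(v)$ of them that cover $v$ is at most $\eps m$;
\item[\rm(b)] $B$ is bipartite between $V\setminus S$ and $S$, with $\Delta(B)\le\sqrt\beta m$ and $d_B(v)\ge\beta m$ for $v\notin S$;
\item[\rm(c)] $R$ is a $c$-connected graph on $S$;
\item[\rm(d)] $\Delta(H_0)\le2(k-\kappa m)$, and $d_{H_0}(v)+d_B(v)+f(v)$ is even for $v\notin S$.
\end{itemize}
Then the $F_i$ extend, by edges of $H_0\cup B\cup R$, to edge-disjoint cycles $C_1,\dots,C_k$ that cover every edge with an end outside $S$ and use at most $5\kappa m$ edges of $R$ at each vertex.

Suppose in addition that $R$ is $(c,\eps)$-rich, and that integers $h(v)\le k$ satisfy $|d_{H_0}(v)-2(h(v)-\kappa m)|\le\eps m$ for $v\in S$. Then we can also arrange that each $v\in S$ lies on exactly $h(v)$ of the cycles.
\end{lemma}

\begin{proof}
We call the situation of the last paragraph the \emph{rich case}. Choose $\mu$ and a prime $t$ with $\eps\ll1/t\ll\mu\ll\beta$.

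\step{Step 1: layers.}
A random choice gives a partition of $V$ into classes $V_j$, $j\in\mathbb Z_t$, of size $O(m/t)$, such that each $v$ has $d_{H_0}(v)/t\pm m^{2/3}$ $H_0$-neighbors in each class. Let $q=\lceil2(k-\kappa m)/t+m^{2/3}\rceil$. For each $1\le a\le(t-1)/2$, form a digraph by directing all $H_0$-edges between $V_j$ and $V_{j+a}$ towards $V_{j+a}$, for all $j$. Add $q-\max\{d^+(v),d^-(v)\}$ loops at each $v$. By K\"onig's theorem the result splits into $q$ digraphs with all in- and outdegrees at most one. Delete the loops, then the isolated vertices, and call what remains of each a \emph{layer}.

The total number of layers lies between $k-\kappa m-m/t$ and $k-\kappa m$. A vertex $v$ has degree one in $O(tm^{2/3})$ layers, and it is absent from
\[
(1-1/t)\bigl(k-\kappa m-d_{H_0}(v)/2\bigr)+O(tm^{2/3})
\]
layers. In the rich case, for $v\in S$, this number lies between $k-h(v)-2m/t$ and $k-h(v)+\eps m$. If it exceeds $k-h(v)$, add $v$ as an isolated vertex to at most $\eps m$ layers to obtain equality.

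Call a vertex of a layer \emph{defective} if its degree there is less than two. Each vertex is defective in at most $2\eps m$ layers. Discard the $O(\sqrt\eps m)$ layers with more than $\sqrt\eps m$ defective vertices.

\step{Step 2: a cycle from each layer.}
We process the layers in turn, making three independent random choices for each.

First choose an unused index $i\le k$ uniformly; at least $\kappa m$ are available. Next choose $j\in\mathbb Z_t$ uniformly and delete the arcs leaving $V_j$. This cuts the layer into paths of at most $t$ vertices. Each ends in $V_j$ or at a defective vertex, so there are $O(m/t)$ of them. Finally, regard these paths and the single vertices absent from the layer as blocks, and put each block into a set $Y_0$ independently with probability $\mu$.

Delete $V(F_i)$ from the paths outside $Y_0$, and add the edges of $F_i$ as separate paths. This gives a nonempty family $\mathcal P$ of $O(m/t)$ disjoint paths. Put $Y=(Y_0\cap S)\setminus V(F_i)$. Call a vertex \emph{active} if it lies in $Y_0$ or is an end of a member of $\mathcal P$. Only at active vertices will we use edges of $B\cup R$ or leave edges of the layer uncovered.

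Whatever the earlier choices, a vertex that is not defective is active with probability at most $\mu+2/t+3\eps/\kappa\le2\mu$. By comparison with a binomial variable, with probability $1-o(1)$ no vertex is active more than $3\mu m$ times. As long as this bound holds, Proposition~\ref{stable} and Lemma~\ref{mcd} show that the following hold in the current round with probability $1-o(1/m)$.
\begin{itemize}
\item $|Y_0\cap S|=\mu|S|\pm o(m)$, and every vertex has at least $\mu\beta m/4$ unused edges of $B\cup R$ into $Y$.
\item The unused part $R'$ of $R[Y]$ is $(c/8)$-connected.
\item In the rich case, $R'$ is $(c/8,\kappa)$-rich. Indeed, $\delta(\Gamma[Y])\ge(1/2+c/2)|Y|$, and the used part of $R[Y]$ has maximum degree $O(\mu^2m)\le\kappa|Y|/2$.
\end{itemize}
Extend each member of $\mathcal P$ at both ends into $Y$ by unused edges of $B\cup R$, with all new ends distinct. This is possible since $1/t\ll\mu\beta$. By Lemma~\ref{link} we can join these paths within $R'$ into one cycle $C_i$. In the rich case we cover all of $Y$, so that $C_i$ contains every vertex of $S$ in the layer.

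Fix an outcome in which every round succeeds. At each vertex, $O(\mu m)$ edges of $B\cup R$ are now used and $O(\mu m)$ edges of $H_0$ are uncovered. Between $\kappa m$ and $2\kappa m$ indices remain. In the rich case, each $v\in S$ has been missed by $k-h(v)-s(v)$ cycles, where $0\le s(v)=O(\mu m)$.

\step{Step 3: the remaining edges.}
We form \emph{pieces}, which are paths of at most three edges with both ends in $S$ and all inner vertices outside $S$. Consider the edges of the remaining $F_i$ and the uncovered edges inside $V\setminus S$. Extend each of them, at each of its ends outside $S$, by an unused edge of $B$. Only $O(\mu m)$ such edges are needed at any $v\notin S$. So we can do this greedily, keeping the pieces that come from one $F_i$ vertex-disjoint. By (d), each $v\notin S$ now has an even number of edges left, all going to $S$. Pair them into pieces of length two.

Each vertex lies on $O(\sqrt\beta m)$ pieces. Give the pieces from $F_i$ to the index $i$. Distribute the others greedily among the remaining indices, so that each index gets at most $\beta^{1/4}m$ pieces, all vertex-disjoint. Only $O(\beta^{1/4}m)<\kappa m$ indices are excluded at any time. In the rich case, choose in the same way for each $v\in S$ a set of $s(v)$ remaining indices that will \emph{skip} $v$. We require that none of them has a piece containing $v$, and that no index skips more than $\beta^{1/4}m$ vertices.

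For each remaining index in turn, use Lemma~\ref{link} to join its pieces into one cycle through unused edges of $R$. In the rich case, cover exactly those vertices of $S$ that it does not skip. At most $5\kappa m$ edges of $R$ are ever used at a vertex, so Proposition~\ref{stable}(i) justifies each application.
\end{proof}

\subsection{Path decompositions with prescribed ends}

We first turn path ends and a few exceptional vertices into virtual edges.

\begin{lemma}\label{elim}
Let $1/m\ll\zeta\ll1$ and $k\ge m/3$. Let $H$ be a graph and let $g:V(H)\to\{0,1,2,3\}$ have sum $2k$. Let $X$ be a set of at most $\zeta m$ vertices on which $d_H+g$ is even and at most $2k$. Suppose that the vertices of $X$ of degree less than $m/4$ form an independent set on which $g=0$.

Then there are nonempty matchings $F_1,\dots,F_k$, each of at most $2\zeta m$ virtual edges on $V(H)\setminus X$, with the following properties. Each $v\notin X$ is covered by exactly $g(v)+|N_H(v)\cap X|$ of them. If they are extended by edges of $H-X$ to edge-disjoint cycles, then these edges and all edges at $X$ decompose into $k$ paths, with $g(v)$ ends at each vertex $v$.
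\end{lemma}

\begin{proof}
Start with $F_i=\{a_ib_i\}$, where $a_i\ne b_i$ and each $v$ occurs $g(v)$ times. Let $f(v)$ count the matchings that cover $v$. We remove the vertices of $X$ one by one, those of degree less than $m/4$ first, keeping $d+f$ unchanged at all other vertices. To remove $x$, we distribute its edges among the indices so that $x$ has degree $0$ or $2$ in each $F_i$, never giving $xu$ to an $F_i$ that already covers $u$. We then replace each path of length two through $x$ by a virtual edge. Throughout, $f\le2\zeta m$ and $|F_i|\le2\zeta m$.

If $d_H(x)<m/4$, then $f(x)=0$. Pair the edges at $x$ and give the pairs to distinct indices greedily; at most $m/8+4\zeta m<k$ indices are excluded each time.

Otherwise the current degree satisfies $d(x)\ge m/5$. Give one slot to each index that covers $x$, and two slots to each of $(d(x)-f(x))/2$ further indices. This is possible because $d(x)+f(x)\le2k$. There are as many slots as edges, and each slot or edge is incompatible with only $O(\zeta m)$ objects of the other kind. Hall's theorem gives the distribution.

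Given the cycles, undo the replacements and delete $a_ib_i$ from the $i$th cycle.
\end{proof}

The following result is more than we need for a $c$-connected graph. Its extra strength is used in Section~\ref{final}.

\begin{proposition}\label{core}
Let $1/m\ll\eps\ll c$ and $(1-\eps)m\le2k\le m+1$. Let $V(H)$ be the disjoint union of $W$ and $Z$, where $|W|=m$, the graph $H[W]$ is $c$-connected, and $Z$ is independent with $|Z|\le\eps m$. Let $g:V(H)\to\{0,1,2,3\}$ vanish on $Z$ and have sum $2k$. If $d_H(v)+g(v)$ is even and at most $2k$ for every $v$, then $H$ decomposes into $k$ paths with exactly $g(v)$ ends at each $v$.
\end{proposition}

\begin{proof}
Choose $\eps\ll\zeta\ll\eta\ll c$, and let
\[
T=\{v\in V(H):d_H(v)+g(v)>2k-\eta m\}.
\]
Each vertex of $T$ is adjacent to all but $2\eta m$ vertices of $W$. Call $v$ \emph{marked} if $g(v)>0$. At least $0.3m$ vertices are marked.

\step{Case 1: $|T|\le\zeta m$.}
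Choose $\zeta\ll\beta\ll\kappa\ll\gamma\ll\eta$. Partition $W\setminus T$ at random into $U,A_1,A_2,A_3$, with probability $\gamma$ for $U$ and equal probabilities for the rest. Move one vertex if necessary to make $|U|$ even. By Proposition~\ref{stable} we may assume the following. We have $|U|=\gamma m\pm o(m)$, the graph $H[U]$ is $(c/4)$-connected, and each vertex of $W$ has at least $c\gamma m/4$ neighbors in $U$. Each $A_s$ contains at least $m/20$ marked vertices. For each $s$, any two vertices of $W\setminus T$ are joined, for some $1\le j\le2/c$, by at least $(c/4)(m/4)^j$ paths with $j$ inner vertices, all in $A_s$.

Keeping each edge between $U$ and $W\setminus(T\cup U)$ with probability $\beta^{2/3}$, we obtain a graph $B$ that satisfies Lemma~\ref{cover}(b) with $V=W\setminus T$ and $S=U$. Split $U$ into pairs, and choose the following edge-disjoint paths outside $B$:
\begin{itemize}
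\item for each $u\in U$, a path $P_u$ from $u$ to a marked vertex of $A_1$, whose interior contains $T$ and lies in $A_1\cup T$;
\item for each $u\in U$, a path $P'_u$ from $u$ to a marked vertex of $A_2$, with interior in $A_2$;
\item for each pair $uv$, a path $M_{uv}$ from $u$ to $v$ with nonempty interior in $A_3$.
\end{itemize}
We take the $2|U|$ marked ends distinct. To pass through a vertex of $T$, use two of its edges into $A_1$. All connections can be made greedily, since the forbidden edges form a graph of maximum degree $O(\gamma m)$ and each path has $O(\zeta m/c)$ vertices.

Delete the edges of these paths, decrease $g$ by one at their marked ends, and put $k'=k-|U|$. Now $d+g$ is odd on $U$ and even elsewhere. It is at most $2k'$ on $T$, and at most $2(k'-\kappa m)$ outside $T$. Apply Lemma~\ref{elim} with $k'$ and $X=T\cup Z$. Then apply Lemma~\ref{cover} with $S=U$ and $R=H[U]$, letting $H_0$ consist of all remaining edges outside $B\cup R$. We obtain $k'$ paths. The edges still uncovered lie inside $U$, and every vertex of $U$ has an odd number of them.

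By Theorem~\ref{lovasz} these edges decompose into $|U|/2$ paths, with one end at each vertex of $U$. Add the paths $M_{uv}$ to this family. The pairs of ends now form a $2$-regular multigraph on $U$. So we can orient the $|U|$ paths in such a way that each vertex of $U$ starts exactly one and finishes exactly one. Extend the path that runs from $u$ to $v$ by $P_u$ and $P'_v$. The result is a path, because $U,A_1\cup T,A_2,A_3$ are disjoint. These $|U|$ paths complete the decomposition.

\step{Case 2: $|T|>\zeta m$.}
We first find a set $S$ with $T\subseteq S\subseteq T\cup W$ and
\begin{equation}\label{dirac}
\delta(H[S])\ge(1/2+c/50)|S|.
\end{equation}
Let $W'$ be the set of vertices of $W\setminus T$ with at least $(1-\sqrt\eta)|T|$ neighbors in $T$. Counting nonedges gives $|W\setminus(T\cup W')|\le2\sqrt\eta m$. Let $S=T\cup Y$, where $Y$ contains each vertex of $W'$ independently with probability $p$.

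If $|T|\ge cm/2$, take $p=c/5$. With high probability $|Y|\le|T|/2$. Every vertex of $S$ has at least $0.9|T|$ neighbors in $T$, so \eqref{dirac} holds.

If $|T|<cm/2$, take $p=(1+c/8)|T|/|W'|$. Every vertex of $W'$ has at least $0.4cm$ neighbors in $W'$. So with high probability $|S|=(2+c/8)|T|\pm o(m)$, each vertex of $Y$ has at least $(1+c/3)|T|$ neighbors in $S$, and each vertex of $T$ has at least $(1+c/9)|T|$. Again \eqref{dirac} holds.

In both cases $p\ge\zeta$. We may therefore also assume that each vertex of $W$ has at least $c\zeta m/3$ neighbors in $S$, and that $S$ contains at least $\zeta m/5$ marked vertices.

Choose $\eps\ll\beta\ll\kappa\ll\nu\ll\tau\ll\rho\ll\gamma\ll\zeta$, and put $q=(\kappa+\gamma)m$. Choose $B$ between $W\setminus S$ and $S$ as in Case~1. Let $R_0$ contain each edge of $H[S]$ independently with probability $\rho$. With high probability $\Delta(R_0)\le2\rho m$, and $R_0$ is $(\rho^3,\eps)$-rich with $\Gamma=H[S]$. To see the latter, apply Chernoff's bound to common neighborhoods, and take a union bound over the $4^{|S|}$ pairs of subsets.

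Next we extend $R_0$ to a graph $R\subseteq H[S]$ with
\begin{equation}\label{regular}
d_R(v)+d_B(v)\in\{2q,2q+1\}\quad\text{for all }v\in S.
\end{equation}
Greedily split $R_0$ into matchings $M_1,\dots,M_q$ of at most $\sqrt\rho m$ edges each. Greedily choose sets $X_j\subseteq S\setminus V(M_j)$ of size at most $\sqrt\rho m$, so that each $v$ lies in exactly $\lfloor d_B(v)/2\rfloor$ of them. By \eqref{dirac} and Lemma~\ref{posa}, each $M_j$ in turn extends to a Hamilton cycle of $H[S\setminus X_j]$ that avoids the earlier cycles and $R_0-M_j$. Let $R$ be the union of these cycles. It is rich because it contains $R_0$.

Choose a set $L\subseteq S$ of $2\gamma m$ marked vertices. Put $k'=k-\gamma m$, and for $v\in S$ put
\[
h(v)=\tfrac12\bigl(d_H(v)+g(v)\bigr)-\gamma m\le k'.
\]
Apply Lemma~\ref{elim} with $k'$, the function $g-\mathbf 1_L$ and $X=Z\setminus T$. Let $H_0$ consist of the edges of $H-X$ outside $B\cup R$. By \eqref{regular},
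\[
0\le2(h(v)-\kappa m)-d_{H_0}(v)\le2\eps m\quad\text{for }v\in S.
\]
Outside $S$ we have $d_{H_0}\le2k-\eta m\le2(k'-\kappa m)$. Hence the rich case of Lemma~\ref{cover} applies. It yields $k'$ paths that cover every edge with an end outside $S$.

To the graph of uncovered edges on $S$, add a new vertex adjacent to $L$. By the choice of $h$, the result is $2\gamma m$-regular. It contains all of $R$ except for at most $5\kappa m$ edges at each vertex. By Proposition~\ref{stable}(i) and Lemma~\ref{link}(ii), it is therefore a robust $(\nu/2,2\tau)$-expander. Theorem~\ref{KO} decomposes it into Hamilton cycles. Deleting the new vertex gives the last $\gamma m$ paths, with one end at each vertex of $L$.
\end{proof}

\subsection{Partition into cores}

\begin{lemma}\label{partition}
Let $q=\lfloor4/\alpha\rfloor+1$ and $1/n\ll\eps_1\ll c_1\ll\eps_2\ll c_2\ll\dots\ll\eps_q\ll\alpha$. Let $G$ have order $n$ and $\delta(G)\ge\alpha n$. Then for some $r<q$ there is a partition $V(G)=W_1\cup\dots\cup W_r\cup Z$ with the following properties, where $\eps=\eps_r$ and $c=c_r$.
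\begin{itemize}
\item[\rm(i)] Each $G[W_i]$ is $c$-connected, and $|W_i|\ge\alpha n/2$.
\item[\rm(ii)] Each vertex of $W_i$ has at most $\eps n$ neighbors outside $W_i$.
\item[\rm(iii)] $|Z|\le\eps^3n$, and each $x\in Z$ has at least $\eps^2n$ neighbors in each of two distinct sets $W_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the largest $r\le q$ for which $V(G)$ has a partition into $r$ parts of size at least $\alpha n/4$ with at most $\eps_r^5n^2$ edges between parts. Then $1\le r<q$. Every vertex has at least $2\eps^2n$ neighbors in some part. If this part is unique, put the vertex there, and otherwise put it into $Z$. At most $\eps^3n$ vertices are moved. This gives (ii) and (iii), and hence the bound on $|W_i|$.

Let $\nu=\eps_{r+1}^5/2$. Every partition $A,A'$ of $W_i$ satisfies $e_G(A,A')\ge\nu|A||A'|$. If both sides have size at least $\alpha n/3$, this follows from the maximality of $r$. Otherwise it follows from the minimum degree.

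Fix $x,y\in W_i$ and let $A_1=N(x)\cap W_i$. Obtain $A_{s+1}$ from $A_s$ by adding all vertices of $W_i$ with at least $\nu|A_s|/2$ neighbors in $A_s$. Each step adds at least a $\nu/2$ fraction of $W_i\setminus A_s$. So $y$ has at least $\alpha n/4$ neighbors in $A_s$ for some $s$ bounded in terms of $\nu$ and $\alpha$. Walk from $y$ into $A_s$, and then into earlier and earlier sets until $A_1$ is reached. There are at least $\nu\alpha n/4$ choices at each step. For some $j\le s$ this gives at least $(\nu\alpha n/4)^j/s$ walks from $y$ to $x$ with $j$ distinct inner vertices. At most $2jn^{j-1}$ of them revisit $x$ or $y$. This proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{final}

Apply Lemma~\ref{partition}. We call the sets $W_i$ \emph{cores}, and put $n_i=|W_i|$.

Suppose first that $r=1$, so that $Z=\varnothing$. Let $k$ be the bound claimed in the theorem, and let $o$ be the number of vertices of odd degree. At least $k-o/2$ vertices have degree at most $2k-2$. If $2k\ge n$, every vertex of even degree qualifies, and if $2k=n-1$, this is the hypothesis of the theorem. Let $g$ be the indicator of odd degree, increased by $2$ at $k-o/2$ such vertices. Proposition~\ref{core} gives the decomposition.

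From now on let $r\ge2$. We show that at most $n/2$ paths suffice. Call an edge \emph{outer} if it does not lie inside a core. Let $Z_i$ be the set of vertices of $Z$ with at least $n_i/2$ neighbors in $W_i$. Call $W_i$ \emph{major} for $x\in Z$ if $x$ has at least $\eps^2n$ neighbors in it.

\step{Step 1: an auxiliary graph.}
The graph $Q$ consists of $G[Z]$, a vertex $w_i$ for each core, a second vertex $w_i'$ whenever $n_i$ is even, and the following edges.
\begin{itemize}
\item If $i\ne j$ and $e_G(W_i,W_j)$ is odd, choose one edge between $W_i$ and $W_j$, and represent it by $w_iw_j$.
\item If $x\in Z$ has an odd number of edges to $W_i$, choose one and represent it by $xw_i$.
\item If $n_i$ is even and $x\in Z$ is adjacent to all of $W_i$, choose two edges from $x$ to $W_i$ and represent them by $xw_i$ and $xw_i'$. Choose them so that their ends in $W_i$ lie on no other chosen edge.
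\item If $n_i$ is even, add a dummy edge $w_iw_i'$ if this is needed to give $w_i'$ odd degree.
\end{itemize}
Put $k_i=\lceil n_i/2\rceil-1$. The number of unchosen edges between any two cores is even. The number of unchosen edges from any $x\in Z$ to $W_i$ is even and at most $2k_i$. By Theorem~\ref{lovasz}, $Q$ decomposes into at most $|V(Q)|/2$ paths and cycles, which we call \emph{members}. We allot $k_i$ further \emph{local paths} to $W_i$. The total is at most
\begin{equation}\label{budget}
|V(Q)|/2+\sum_ik_i=n/2.
\end{equation}

\step{Step 2: routes.}
Enlarge each $W_i$ by two symbols, called \emph{free ends}, and call any pair of elements of the enlarged set a \emph{gap in $W_i$}. A \emph{route} is a path whose edges are outer edges or gaps, with no two gaps consecutive. It \emph{visits} $W_i$ if it has a gap in $W_i$. Later each free end will become a vertex of $W_i$, and each gap a path in $G[W_i]$.

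Translate each member as follows. Replace its edges by the edges of $G$ that they represent. Replace each maximal subpath within $\{w_i,w_i'\}$, possibly a single vertex, by a gap in $W_i$ between the two adjoining edges, using a free end where the member stops. If the two adjoining edges have the same end in $W_i$, let them meet there without a gap. By the choice of the edges at $w_i'$, no vertex is repeated. If a translated cycle has a gap $uv$, replace one such gap by two gaps that join $u$ and $v$ to free ends. Every member has now become a route or a cycle without gaps.

Let $\lambda_i$ be the number of these routes that visit $W_i$. If $n_i$ is even, then some member ends at $w_i'$. In that case $\lambda_i\ge1$, and some route has a free end in $W_i$.

\step{Step 3: trading local paths for routes.}
To \emph{insert} $x\in Z_i$ into a gap $ab$ in $W_i$, take unused edges $xu,xu'$ with $u,u'\in W_i$ not on the route. Then replace $ab$ by the gap $au$, the path $uxu'$ and the gap $u'b$. We perform four kinds of trade, in the order listed.

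\textnormal{(T1)} For $i<j$, split the unchosen edges between $W_i$ and $W_j$ into $O(\sqrt\eps n)$ matchings of odd size at most $\sqrt\eps n$. This is possible by Lemma~\ref{partition}(ii), since a single edge can be split off any matching of even size. The number of matchings is even, so we can group them in pairs. Join the edges of each matching by gaps into a route with one free end in $W_i$ and one in $W_j$. For each pair, insert all of $Z_i$ into gaps in $W_i$ of the first route, and all of $Z_j$ into gaps in $W_j$ of the second. Each pair costs one local path of $W_i$ and one of $W_j$.

\textnormal{(T2)} Suppose that $x\in Z$ has unchosen edges to $W_i$. Do the following once if there are exactly two, and twice otherwise. Take a major core $W_j\ne W_i$ of $x$. Make two routes, each consisting of an unused path $uxv$ with $u\in W_i$ and $v\in W_j$, continued on both sides by a gap to a free end. Insert $Z_i\setminus\{x\}$ into the first route and $Z_j\setminus\{x\}$ into the second, as in (T1). This costs one local path of $W_i$ and one of $W_j$.

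\textnormal{(T3)} Let $C$ be a cycle without gaps. If $C$ meets a core $W_i$, let $y$ be its unique vertex in $W_i$. Otherwise let $y$ be any vertex of $C$, and let $W_i$ be major for $y$. Take an edge $yb$ of $C$, and split $C$ into the paths $C-yb$ and $yb$. Continue each of them beyond $y$ by a gap to a free end in $W_i$, preceded by an unused edge into $W_i$ if $y\in Z$. If $b\in Z_i$, continue both beyond $b$ in the same way. Insert $Z_i\setminus\{y,b\}$ into the route that contains $yb$. This costs one local path of $W_i$.

\textnormal{(T4)} Suppose that no route visits $W_i$ yet. Then all outer edges at $W_i$ are chosen, so $Z_i=\varnothing$. As $G$ is connected, some $y\in W_i$ has an outer edge. Hence two edges of a translated member meet at $y$. Either they are consecutive on a route, which we cut at $y$, or they are the last edges of two routes from (T3). Continue both resulting routes beyond $y$ by a gap to a free end. This costs one local path of $W_i$.

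The trades (T2) for a pair $(x,W_i)$ use no more edges from $x$ to $W_i$ than are available. Apart from these, $x$ is asked only for $O(r+|V(Q)|)$ edges into major cores, and for at most $2\eps^{1/3}n$ edges into each core $W_i$ with $x\in Z_i$. So all choices can be made greedily. We end with at most $\eps^{1/3}n$ routes, each on at most $\eps^{1/3}n$ vertices. No trade increases the total in \eqref{budget}.

Let $t_i$ be the number of local paths of $W_i$ that were spent, let $p_i=k_i-t_i$, and let $s_i$ be the number of routes that visit $W_i$. Each trade that spends a local path of $W_i$ creates two more routes visiting $W_i$ and at least two free ends in $W_i$. It also uses exactly two edges from each $x\in Z_i$ to $W_i$. Thus
\begin{equation}\label{visits}
v_i:=p_i+s_i\ge k_i+\lambda_i+t_i.
\end{equation}
Every unused outer edge joins $Z$ to a core, and
\begin{equation}\label{guests}
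\text{each $x\in Z$ has an even number, at most $2p_i$, of unused edges to $W_i$.}
\end{equation}

\step{Step 4: choosing the ends.}
Fix $i$. For $u\in W_i$, let $D(u)$ be $d_{G[W_i]}(u)$ plus the number of outer edges at $u$ that are unused or lie on routes visiting $W_i$. We claim that
\begin{equation}\label{load}
D(u)\le2v_i.
\end{equation}
Charge the outer edges counted in $D(u)$ to the $\lambda_i$ members and $t_i$ trades, as follows. A chosen edge is charged to its member if that member visited $W_i$ after Step~2, and otherwise to the trade (T3) or (T4) that acted on it at $y=u$. An unchosen edge to another core is charged to its trade (T1). An unchosen edge to $x\in Z$ is charged to the first trade (T2) for $(x,W_i)$. Each member or trade is charged at most twice, so
\[
D(u)\le n_i-1+2\lambda_i+2t_i.
\]
By \eqref{visits}, this proves \eqref{load} for odd $n_i$. For even $n_i$ we must save one charge. If some $x\in Z$ is adjacent to all of $W_i$, then the second trade (T2) for $(x,W_i)$ is never charged. Otherwise $w_i'$ is a leaf attached to $w_i$, and the member that contains it is charged at most once. This proves the claim.

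Call $u$ \emph{light} if $D(u)\le2v_i-2$. At most $2|V(Q)|$ vertices $u$ charge any member. If $t_i\ge1$, then some one of the $t_i$ trades is charged by only $O(\sqrt\eps n)$ vertices. For (T2) this holds because, for each pair $(x,W_i)$, either there is an uncharged second trade or there are only two edges to charge. So all but $O(\sqrt\eps n)$ vertices of $W_i$ satisfy
\[
D(u)\le n_i-1+2\max\{t_i-1,0\}.
\]
By (T4) we have $\lambda_i+t_i\ge1$. Hence, by \eqref{visits}, all these vertices are light unless
\begin{equation}\label{exception}
n_i\text{ is even},\qquad\lambda_i=1,\qquad t_i=0.
\end{equation}

Let $N_i$ be $2p_i$ plus the number of free ends in $W_i$, summed over all routes. Let $o_i$ be the number of $u\in W_i$ with $D(u)$ odd. Each gap has two ends, so \eqref{guests} gives $N_i\equiv o_i\pmod2$. By Steps~2 and~3, $n_i-1\le N_i\le n_i+2s_i$. Since $o_i\le n_i$, it follows that $N_i\ge o_i$.

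We claim that there are at least $(N_i-o_i)/2$ light vertices. This is clear unless \eqref{exception} holds. In that case $w_i'$ is a leaf attached to $w_i$, and there is exactly one gap in $W_i$. Let $a\in\{0,1\}$ be the number of its ends that are not free. Then $N_i=n_i-a$ and $2v_i=n_i$. Every $u$ that is not an end of this gap has $D(u)\le n_i-1$, and so is light if $D(u)$ is even. There are at least $n_i-o_i-a=N_i-o_i$ such vertices, which proves the claim.

Let $g$ be the indicator of odd $D$, increased by $2$ at $(N_i-o_i)/2$ light vertices. Then $g\le3$ and $\sum_{u\in W_i}g(u)=N_i$. By \eqref{load}, $D+g$ is even and at most $2v_i$ on $W_i$.

\step{Step 5: completing the paths.}
Replace the free ends in $W_i$ by distinct vertices with $g>0$, each not already on the route concerned, and decrease $g$ by one at these vertices. Call the resulting function $g'$. Its sum is $2p_i$.

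Choose $\eps\ll\tau\ll c$. For each of the $s_i$ routes that visit $W_i$ in turn, apply Lemma~\ref{link}(i) to the unused part of $G[W_i]$, after deleting any vertex of the route that is not an end of a gap. Only $2s_i\le2\eps^{1/3}n$ edges are ever used at a vertex, so Proposition~\ref{stable}(i) applies throughout. In this way we fill the gaps so that the route contains every $u$ with $d_{G[W_i]}(u)\ge(1-\tau/2)n_i$. Once this is done for all cores, the routes are edge-disjoint paths of $G$.

Let $H_i$ be the graph on $W_i\cup Z$ formed by the unused edges with an end in $W_i$. For $u\in W_i$, the number $d_{H_i}(u)+g'(u)$ equals $D(u)+g(u)$ minus twice the number of these $s_i$ paths that contain $u$. It is therefore even. If $d_{G[W_i]}(u)\ge(1-\tau/2)n_i$, it is at most $2v_i-2s_i=2p_i$. Otherwise it is at most $(1-\tau/2)n_i+|Z|+3\le2p_i$.

The graph $H_i[W_i]$ is $(c/2)$-connected, and $(1-\eps^{1/4})n_i\le2p_i\le n_i$. In view of \eqref{guests}, Proposition~\ref{core} decomposes $H_i$ into $p_i$ paths. These paths, for all $i$, together with the completed routes, decompose $G$. By \eqref{budget} there are at most $n/2$ of them. \qed

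\end{document}
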